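\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\tb}{{\bar t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Fourier-Laplace transform]{Fourier-Laplace transform of regular twistor $\cD$-modules on the Riemann sphere:\\ a proof without $L^2$ complexes}
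\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of C.~Sabbah, the Fourier-Laplace transform of a polarized regular twistor $\cD$-module on $\PP^1$ is an object of the same kind on the affine line. We give a short proof. Each fibre away from the origin is trivialized, over the whole closed unit disc of the twistor parameter, by one integral against harmonic forms.
\end{abstract}

\subjclass{Primary 32S40; Secondary 14C30, 34Mxx}
\keywords{Harmonic bundle, harmonic form, twistor $\cD$-module, Fourier-Laplace transform}
\maketitle
\tableofcontents

\section*{Introduction}

A semisimple local system on a punctured Riemann sphere carries a tame harmonic metric \cite{Sim90}, and therefore comes from a polarized regular twistor $\cD$-module \cite{Sab05}. The main theorem of \cite{Sab04} asserts that the Fourier-Laplace transform of such an object is a polarized regular twistor $\cD$-module on the line of the dual variable $\tau$. The conditions at $\tau=0$ were known beforehand (\cite[Appendix]{Sab05}, detailed in \cite{Sab06}). What has to be shown is that every fibre at $\tau\neq0$ is pure and polarized.

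Sabbah's proof was completed in an erratum, published as \cite{Sab09}. Following S.~Zucker \cite{Zuc79}, it compares the twisted de~Rham complex with $L^2$ complexes. At the finite singular points it uses the $L^2$ Poincar\'e lemma of \cite[\S6.2]{Sab05}. At infinity it uses a Dolbeault lemma when the twistor parameter $z$ is zero, and a Poincar\'e lemma on a real blow-up, for three metrics, when $z\neq0$. These comparisons are then put in families by means of currents. Purity and polarization also follow from T.~Mochizuki's direct image theorem for wild twistor $\cD$-modules \cite{Moc11}, which rests on a more general comparison of the same type.

The proof below needs none of these comparisons, even at the finite singular points. At $\tau=1$, twisted harmonic forms decay faster than $e^{z\tb}$ grows, for all $|z|\leq1$. We can therefore integrate $e^{z\tb}m$ against them when $m$ is a locally square integrable meromorphic section, and the result is visibly holomorphic in $z$. The Lax-Milgram lemma shows that this map respects the pairings. A Cauchy transform and a Liouville lemma show that it is onto. A dimension count ends the proof.

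From the theory of twistor $\cD$-modules we take two things, both of which are also taken as known in \cite{Sab04}: the local description of a regular object on a curve, and the result at $\tau=0$. They are stated in \S\ref{sec:statement} and are not reproved. No lemma of \cite{Sab04} or \cite{Sab09} is used.

Several ideas are borrowed. The independence of the Laplacian from $z$ goes back to C.~Simpson \cite{Sim92}. The space of harmonic forms is the fibre of the Nahm transform studied by S.~Szab\'o \cite{Sza07}. The factor $e^{z\tb}$ and the exponential decay of harmonic forms both occur in \cite{Sab09}, where the decay is credited to the referee of \cite{Sab08} (see also \cite{Sza07}). The rate is left unspecified in \cite{Sab09}, so that it serves only for small $z$; our starting point is that it exceeds $1$. The use of exponential weights is S.~Agmon's method \cite{Agm82}, and Lemma~\ref{lem:liouville} is a convexity argument of the classical Phragm\'en-Lindel\"of type.

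\section{Statement of the results}\label{sec:statement}

Let $t$ be the affine coordinate on $X=\PP^1$, let $P'\subset\CC$ be finite, and put $P=P'\cup\{\infty\}$ and $X^*=X\smallsetminus P$. At $p\in P$ we use the coordinate $x=t-p$, or $x=1/t$ if $p=\infty$. The parameter $z$ varies in $\Omega_0$, which is either $\CC$ or a disc $\{|z|<r\}$ with $r>1$, and $\bS$ is the unit circle. The sheaf $\cR$ is generated by the holomorphic functions of $(x,z)$ and by $\eth_x=z\partial_x$. \emph{Strict} means without $\cO_{\Omega_0}$-torsion. We write $\bar z$ for the usual conjugate of $z$. Hermitian forms are linear in the first argument, and integrals over $\CC$ are taken with respect to $d\lambda=\frac{i}{2\pi}dt\wedge d\tb$.

\subsection{Twistor $\cD$-modules and tame harmonic bundles}\label{subsec:tame}

Let $(\cM,\cM,C,\mathrm{id})$ be a polarized regular twistor $\cD$-module of weight $0$ on $X$, smooth on $X^*$ \cite[Chap.~4]{Sab05}. It is the direct sum of an object with strict support $X$ and of objects supported at points. Suppose that it has strict support $X$.

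The first group of facts belongs to the formalism of \cite[Chaps.~3 and~4]{Sab05}; for freeness see also \cite[\S5.4]{Sab05}.

\begin{itemize}
\item[(A1)]
For $p\in P$ and $z_o\in\Omega_0$, the stalk $\cM_{(p,z_o)}$ is strict and has no $x$-torsion. It carries a decreasing, exhaustive, discretely indexed filtration $V^c$ ($c\in\mathbb R$), stable under $x\eth_x$. The step $V^{>-1}$ is free of finite rank over $\CC\{x,z-z_o\}$, and $xV^{>-1}=V^{>0}$.

Each $\gr^c$ is strict. It is a direct sum of modules $\psi^\beta$, where $\beta=\beta'+i\beta''$ satisfies $\beta'-\beta''\im z_o=c$. On $\psi^\beta$ the operator $x\eth_x-\beta\star z$ is nilpotent, where $\beta\star z=\beta'z+i\beta''(z^2+1)/2$.

The map $\eth_x:\gr^c\to\gr^{c-1}$ is bijective for $c<0$ and onto for $c=0$. The map $x:\psi^{-1}\to\psi^0$ is injective. The graded pieces of the monodromy filtration of $\psi^0$ are strict.
\end{itemize}

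The second group is the correspondence with tame harmonic bundles \cite[Chap.~5]{Sab05}, in particular the construction of \S5.3 there (see also \cite{Moc07}). We need it only over some disc $\Omega=\{|z|<r_0\}$ with $1<r_0\leq3/2$.

\begin{itemize}
\item[(A2)]
There is a Hermitian bundle $(H,h)$ on $X^*$, with a unitary connection $D$ and an endomorphism $\Theta$, such that
\begin{equation}\label{eq:hitchin}
[D_\tb,\Theta]=[D_t,\Theta^*]=0,\qquad [D_t,D_\tb]+[\Theta,\Theta^*]=0.
\end{equation}
The sections of $\cM$ on $X^*\times\Omega$ are the holomorphic families $m=(m_z)$ of smooth sections of $H$ with $(D_\tb+z\Theta^*)m_z=0$, and $\eth_t$ acts as $zD_t+\Theta$. By tameness and \cite[Th.~1]{Sim90}, $|\Theta|=O(1/|t|)$ at infinity.

\item[(A3)]
For $p\in P$ and $z_o\in\Omega$, there are a basis $(e_j)$ of $V^{>-1}$, with dual basis $(e_j^\vee)$, and numbers $c_j\in(-1,0]$ such that, for each $\eps>0$,
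\begin{equation}\label{eq:norm}
|e_j|=O(|x|^{c_j-\eps}),\qquad |e_j^\vee|=O(|x|^{-c_j-\eps})
\end{equation}
uniformly on some neighbourhood of $(p,z_o)$.

\item[(A4)]
At $z\in\bS$, the distribution $C(m,\ov{m'})$ equals $h(m_z,m'_{-z})$ on $X^*$. If $m$ and $m'$ lie in $V^{>-1}$ at $(p,z)$ and $(p,-z)$, it equals this locally integrable function near $p$ as well.
\end{itemize}

By \eqref{eq:norm}, a germ of $\cM$ at $(p,z_o)$ lies in $V^{>-1}$ exactly when its norm is $O(|x|^{\delta-1})$ near $(p,z_o)$ for some $\delta>0$. It then lies in $V^{>-1}$ at $(p,z)$ for all $z$ near $z_o$.

\subsection{Fourier-Laplace transform}

Let $\wt\cM=\cM(*\infty)$. The transform $\wh\cM$ is obtained by pulling $\wt\cM$ back to $X\times\CC_\tau$, twisting by $e^{-t\tau/z}$, and taking the direct image on $\CC_\tau$. Thus it is the first hyper-direct image of the two-term complex defined by $\eth_t-\tau$. It is $\cR$-coherent. A section $m$ of $\wt\cM$ near $X\times\{z_o\}$ defines a section $[m]$ of $\wh\cM$, the class of $m\,dt/z$. At $z\in\bS$, the pairing $\wh C$ is given by the Fourier transform of temperate distributions:
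\begin{equation}\label{eq:hatC}
\wh C([m],\ov{[m']})=\cF_z\,C(m,\ov{m'}),\qquad
(\cF_zu)(\tau)=\int e^{z\ov{t\tau}-t\tau/z}\,u\,d\lambda .
\end{equation}
See \cite[Appendix]{Sab05} for this construction. The last result that we quote is \cite[Th.~A.4.1]{Sab05}, numbered 8.4.1 in the preprint version; see also \cite{Sab06}.

\begin{itemize}
\item[(B)]
The object $(\wh\cM,\wh\cM,\wh C,\mathrm{id})$ satisfies along $\tau=0$ the conditions which define a polarized regular twistor $\cD$-module of weight $0$. Namely, $\wh\cM$ is strictly specializable, regular and S-decomposable along $\tau=0$, and the nearby and vanishing cycles, graded by the monodromy filtration, are polarized graded Lefschetz twistor structures of weight $0$.
\end{itemize}

\begin{theorem}[Sabbah]\label{th:main}
The Fourier-Laplace transform $(\wh\cM,\wh\cM,\wh C,\mathrm{id})$ of any polarized regular twistor $\cD$-module $(\cM,\cM,C,\mathrm{id})$ of weight $0$ on $\PP^1$ is a polarized regular twistor $\cD$-module of weight $0$ on $\CC_\tau$.
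\end{theorem}

Through the correspondence of \cite{Sim90} and \cite[Chap.~5]{Sab05}, this gives:

\begin{corollary}
For a semisimple flat bundle on $X^*$, the transformed flat bundle on $\{\tau\neq0\}$ has a harmonic metric which is tame at $\tau=0$.
\end{corollary}

\section{The exponential twist}

In this section $\cM$ has strict support $X$.

\subsection{Exponential twist of the module}

Fix $z_o\in\Omega_0$ and put $\cO=\CC\{z-z_o\}$. Near $X\times\{z_o\}$, let $\cV$ be the vector bundle which equals $\cM$ on $X^*$ and $V^{>-1}$ at the points of $P$. Writing $\Gamma$ for germs of sections along $X\times\{z_o\}$, put
\[
M=\Gamma(\wt\cM),\qquad N=\Gamma(\cV(*\infty)),\qquad N_{z_o}=N/(z-z_o)N.
\]
For a coherent sheaf near $X\times\{z_o\}$, the $\cO$-module of sections is finitely generated, and $H^1$ vanishes after twisting by $k\infty$ for $k\gg0$ \cite[Chaps.~III and~IV]{BS76}. It follows that $H^1(\wt\cM)=0$, that $M/N=\bigoplus_{p\in P'}\cM_{(p,z_o)}/V^{>-1}$, and that elements of $N$ can be given arbitrary finite jets along $P'$.

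It also follows that $N_{z_o}$ is the free $\CC[t]$-module of sections of $\cV_{|z=z_o}$ with poles at $\infty$ only. If $z_o\in\Omega$, its elements are sections of $H$ which are locally $L^2$ on $\CC$ and grow at most polynomially. Since $\eth_t=-x\cdot x\eth_x$ at infinity,
\begin{equation}\label{eq:lower}
\eth_t\,\cV(k\infty)\subset\cV((k-1)\infty)\quad\text{near $\infty$, for all $k\in\mathbb Z$.}
\end{equation}

\begin{lemma}\label{lem:free}
On $\{\tau\neq0\}\times\Omega_0$, the sheaf $\wh\cM$ is locally free of finite rank. Its fibre at $(\tau_o,z_o)$ is $M/\big((z-z_o)M+(\eth_t-\tau_o)M\big)$, and $N_{z_o}$ maps onto this fibre.
\end{lemma}

\begin{proof}
Let $\tau$ act on $M$ as $\eth_t$, and put $\cO'=\CC\{\tau-\tau_o,z-z_o\}$. Near $X\times\{z_o\}$, the sheaf $\wt\cM$ is an increasing union of coherent sheaves. By flat base change, the stalk of $\wh\cM$ at $(\tau_o,z_o)$ is the cokernel of $\eth_t-\tau$ on $\cO'\otimes_\cO M$, that is, $\cO'\otimes_{\cO[\tau]}M$. This gives the fibre. By (A1) we have $\cM_{(p,z_o)}=\sum_k\eth_t^kV^{>-1}$ for $p\in P'$. Prescribing jets, we get $M=\sum_k\tau^kN$, whence the surjectivity.

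Put $N^k=\Gamma(\cV(k\infty))$. For large $k$ we have $N^k=N^{k-1}+\Gamma(\cV(k\infty-P'))$, and $\tau$ sends the second summand into $N^{k-1}$ by \eqref{eq:lower}. So $M[\tau^{-1}]$ is finitely generated over $\cO[\tau,\tau^{-1}]$.

Next, $\tau-\tau_o$ is injective on $M/(z-z_o)M$ for $\tau_o\neq0$. Indeed, let $(\eth_t-\tau_o)n\in(z-z_o)M$. At $p\in P'$, the map $\eth_t-\tau_o:\cM/V^{>-1}\to\cM/V^{>-2}$ is bijective by (A1). So the class of $n$ in $M/N$ is divisible by $z-z_o$, and we may suppose $n\in N$. Then $\eth_tn_{z_o}=\tau_on_{z_o}$, so $n_{z_o}$ vanishes to infinite order at $\infty$ by \eqref{eq:lower}. Hence $n\in(z-z_o)N$.

The stalk of $\wh\cM$ is thus a finitely generated $\cO'$-module on which $(z-z_o,\tau-\tau_o)$ is a regular sequence, so it is free. A good filtration of $\wh\cM$ is stationary on this stalk, hence nearby. Therefore $\wh\cM$ is coherent as a sheaf of modules over holomorphic functions, and is locally free.
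\end{proof}

Let $\cE=\wh\cM/(\tau-1)\wh\cM$. This is a vector bundle on $\Omega_0$. We denote its fibres by $E_z$, and the surjection of Lemma~\ref{lem:free} by $\pi_z:N_z\to E_z$.

\begin{lemma}\label{lem:exact}
If $m,n\in N_{z_o}$ satisfy $m=(\eth_t-1)n$ on $X^*$, then $\pi_{z_o}(m)=0$.
\end{lemma}

\begin{proof}
We first check that $V^{>-1}/xV^{-1}$ is strict at $p\in P'$. By (A1), it is enough to treat $\psi^\beta/x\psi^{\beta-1}$ for $\beta'=\beta''\im z_o$. If $\beta\neq0$, then $\beta\star z_o=i\beta''(1+|z_o|^2)/2\neq0$, so $x\eth_x$ is invertible on $\psi^\beta$ and the quotient is zero. If $\beta=0$, the quotient is the cokernel of $x\eth_x$ on $\psi^0$. This is a successive extension of the primitive parts for the monodromy filtration, which are strict.

Now lift $m$ and $n$ to $N$, and put $u=m-(\eth_t-1)n$. It is divisible by $z-z_o$ away from $P'$. At $p\in P'$ we have $u\in V^{-1}$, and $xu\in(z-z_o)V^{>-1}$ because $V^{>-1}$ is free. By the first paragraph, $u\in(z-z_o)V^{-1}$. As $\wt\cM$ is strict, the local quotients glue, and $u\in(z-z_o)M$.
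\end{proof}

\subsection{Exponential twist of the harmonic bundle}

Put $\varphi=\Theta-1$, which also satisfies \eqref{eq:hitchin}. We write an $H$-valued form $a\,dt+b\,d\tb$ as $(a,b)$, with $|(a,b)|^2=|a|^2+|b|^2$. The $L^2$ product and norm on $\CC$ are denoted by $\langle\,,\rangle$ and $\|\ \|$. Equations involving the following operators are always understood on $X^*$:
\begin{align*}
Af&=(\varphi f,\,D_\tb f),& A^*(a,b)&=\varphi^*a-D_tb,\\
Bf&=(D_tf,\,\varphi^*f),& B^*(a,b)&=\varphi b-D_\tb a.
\end{align*}
Here $A^*$ and $B^*$ are the formal adjoints. The relations \eqref{eq:hitchin} become
\begin{equation}\label{eq:kahler}
A^*B=B^*A=0,\qquad A^*A=B^*B=:\Delta.
\end{equation}
Put $L_z=A+zB$ and $K_z=B-\bar zA$. Then $K_z^*L_z=0$ and $L_z^*L_z=(1+|z|^2)\Delta$. For every section $u$ of $H$, with $\eth_t=zD_t+\Theta$,
\begin{equation}\label{eq:gauge}
L_z(e^{z\tb}u)=e^{z\tb}\big((\eth_t-1)u,\ (D_\tb+z\Theta^*)u\big).
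\end{equation}
To $m\in N_z$, $z\in\Omega$, we attach the form
\[
\xi_m=(e^{z\tb}m,\,0),\qquad\text{so that}\quad K_z^*\xi_m=-(D_\tb+z\varphi^*)(e^{z\tb}m)=0.
\]

Fix $R$ such that $P'\subset\{|t|<R\}$ and $|\Theta|\leq1/8$ for $|t|\geq R$. A \emph{weight} is a smooth real function $w$ on $\CC$ which is constant on $\{|t|\leq R\}$ and satisfies $|\grad w|\leq3/2$, that is, $|\partial_tw|\leq3/4$. For $f\in C_c^\infty(X^*,H)$ we have
\begin{equation}\label{eq:coercive}
\|(\partial_tw)f\|\leq\tfrac67\|Af\|,\qquad \|f\|_{L^q}\leq C_q\|Af\|\quad(2\leq q<\infty).
\end{equation}
Indeed, \eqref{eq:kahler} gives
\[
2\|Af\|^2=\|D_tf\|^2+\|D_\tb f\|^2+\|\varphi f\|^2+\|\varphi^*f\|^2.
\]
So the $L^2$ norm of $f$ on $\{|t|\geq R\}$ is at most $\frac87\|Af\|$, which is enough for the first inequality. Moreover $\big|\grad|f|\big|\leq|D_tf|+|D_\tb f|$. By Poincar\'e's inequality on a disc, $\|Af\|$ then controls the norm of the function $|f|$ in $W^{1,2}(\CC)$, and Sobolev's embedding gives the second inequality.

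\subsection{Harmonic forms}

Let $\Harm$ be the space of $L^2$ forms $\omega$ with $A^*\omega=B^*\omega=0$. This system is elliptic, so its solutions are smooth on $X^*$. For each $z$ it is equivalent to $L_z^*\omega=K_z^*\omega=0$.

\begin{lemma}\label{lem:decay}
If $A^*\omega=B^*\omega=0$ and $e^{-3|t|/2}\omega\in L^2$, then $e^{3|t|/2}\omega\in L^2$.
\end{lemma}

\begin{proof}
For $\omega=(a,b)$, the equations give $\partial_\tb h(a,b)=h(\varphi a,a)+h(\varphi b,b)$. The real part is at most $-\frac78|\omega|^2$ on $\{|t|\geq R\}$. For $r\geq R$ put
\[
I(r)=\int_{|t|=r}|\omega|^2\,|dt|,\qquad J(r)=\re\frac1{2i}\int_{|t|=r}h(a,b)\,dt.
\]
Then $|J|\leq I/4$, and Stokes' formula gives $J'\leq-\frac78I\leq-\frac72|J|$. If $J$ took a negative value, then $|J|$, and so $I$, would grow at least like $e^{7r/2}$. This is excluded by $\int e^{-3r}I\,dr<\infty$. Hence $J\geq0$ and $\frac78\int_r^\infty I\leq J(r)=O(e^{-7r/2})$, so that $\int e^{3r}I\,dr<\infty$.
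\end{proof}

\section{Proof of Theorem \ref{th:main}}

We regard $\Harm$ as a Hermitian space for the $L^2$ product. We will prove:

\begin{proposition}\label{prop:main}
Suppose that $\cM$ has strict support $X$. Then $\Harm$ is finite dimensional, and the formula
\[
\big\langle\Phi([m])(z),\,\omega\big\rangle=\int e^{z\tb}\,h(m_z,a)\,d\lambda
\qquad\big(m\in N,\ \omega=(a,b)\in\Harm\big)
\]
defines an isomorphism $\Phi:\cE_{|\Omega}\to\Harm\otimes_\CC\cO_\Omega$. For $z\in\bS$ and germs $s,s'$ of $\cE$ at $z$ and $-z$,
\begin{equation}\label{eq:isometry}
\wh C(s,\ov{s'})(z)=\big\langle\Phi(s)(z),\,\Phi(s')(-z)\big\rangle.
\end{equation}
\end{proposition}

\subsection{Proposition \ref{prop:main} implies Theorem \ref{th:main}}

\begin{enumerate}
\item
An object supported at $\infty$ has transform zero. An object supported at $p\in\CC$ transforms into a sum of smooth objects of rank one, each with a generator $m$ such that $\wh C(m,\ov m)=e^{z\ov{p\tau}-p\tau/z}$. In the fibre at $\tau$, the generator $e^{-z\ov{p\tau}}m$ pairs with itself to $1$, so these objects are smooth polarized twistor structures of weight $0$. We may thus suppose that $\cM$ has strict support $X$.

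\item
By Lemma~\ref{lem:free}, $\wh\cM$ is locally free on $\{\tau\neq0\}$. Its characteristic variety therefore lies in the union of the zero section and the fibre over $\tau=0$, so $\wh\cM$ is holonomic. On $\{\tau\neq0\}$, the pairing $\wh C$ is smooth in $\tau$ \cite[Lemma~1.5.3]{Sab05} and can be restricted to fibres.

\item
By Proposition~\ref{prop:main}, an orthonormal basis of $\Harm$ gives a frame of $\cE$ near $\{|z|\leq1\}$ in which the matrix of $\wh C$ is the identity. So the bundle on $\PP^1$ obtained by gluing along $\bS$ is trivial, and the Hermitian form on its sections is positive definite. That is, the fibre at $\tau=1$ is a polarized twistor structure of weight $0$.

\item
Let $\tau_o\neq0$. Passing to the coordinates $\tau_ot$ and $\tau/\tau_o$ preserves $t\tau$ and multiplies \eqref{eq:hatC} by a positive constant. Step (3), applied in these coordinates, treats the fibre at $\tau_o$. Hence the transform is a smooth polarized twistor structure of weight $0$ on $\{\tau\neq0\}$, and so a polarized regular twistor $\cD$-module there. The remaining conditions, at $\tau=0$, are given by~(B).\qed
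\end{enumerate}

\subsection{Harmonic representatives}

\begin{lemma}\label{lem:rep}
Let $z\in\Omega$ and $m\in N_z$. There are $\omega_m\in\Harm$ and $\nu\geq0$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\langle\xi_m,\eta\rangle=\langle\omega_m,\eta\rangle$ for every form $\eta$ such that $L_z^*\eta=0$ and $(1+|t|)^\nu e^{z\tb}\eta\in L^2$.
\item[(ii)] If $\omega_m=0$, then $\pi_z(m)=0$.
\end{enumerate}
\end{lemma}

By Lemma~\ref{lem:decay}, (i) applies to every $\eta\in\Harm$. So $\omega_m$ is unique, and $\Phi_z(m)=\omega_m$ defines a linear map $\Phi_z:N_z\to\Harm$.

\begin{proof}
Choose $\nu$ with $(1+|t|)^{-\nu}m\in L^2$. There is a weight $w$ such that $e^w$ is comparable to $(1+|t|)^\nu|e^{z\tb}|$. To obtain it, put $w_0=\re(z\tb)+\frac\nu2\log(\kappa+|t|^2)$, with $\kappa$ so large that $|\grad w_0|\leq3/2$. Then take $w=\sigma\circ w_0$, where $0\leq\sigma'\leq1$, $\sigma'=0$ on $w_0(\{|t|\leq R\})$, and $\sigma'=1$ outside a compact set.

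Let $W$ be the completion of $C_c^\infty(X^*,H)$ for the norm $\|Af\|$. By \eqref{eq:coercive}, its elements are sections lying in $L^q$ for all $2\leq q<\infty$. The operators
\[
T_\pm f=e^{\mp w}L_z(e^{\pm w}f)=L_zf\pm\big(z(\partial_tw)f,\ (\partial_\tb w)f\big)
\]
are bounded from $W$ to $L^2$, and
\[
\re\langle T_+f,T_-f\rangle=(1+|z|^2)\big(\|Af\|^2-\|(\partial_tw)f\|^2\big)\geq\tfrac{13}{49}\|Af\|^2.
\]
As $e^{-w}\xi_m\in L^2$, the Lax-Milgram lemma gives $g\in W$ with $\langle T_+g,T_-f\rangle=\langle e^{-w}\xi_m,T_-f\rangle$ for all $f\in W$. Put
\[
\omega_m=\xi_m-L_z(e^wg).
\]
Then $L_z^*\omega_m=0$ by the choice of $g$, and $K_z^*\omega_m=0$ because $K_z^*\xi_m=0$ and $K_z^*L_z=0$. Since $e^{-w}\omega_m\in L^2$, Lemma~\ref{lem:decay} shows that $\omega_m\in\Harm$.

For $\eta$ as in (i), the linear form $f\mapsto\langle L_z(e^wf),\eta\rangle=\langle T_+f,e^w\eta\rangle$ is continuous on $W$ and vanishes on $C_c^\infty(X^*,H)$. So it vanishes at $g$, which proves (i).

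If $\omega_m=0$, put $n=e^{w-z\tb}g$. By \eqref{eq:gauge}, $(D_\tb+z\Theta^*)n=0$ and $(\eth_t-1)n=m$. Moreover $(1+|t|)^{-\nu}n\in L^q$ for all $2\leq q<\infty$. By \eqref{eq:norm}, the holomorphic functions $e_j^\vee(n)$ are square integrable near each $p\in P'$, so they extend to $p$. At $\infty$ the same holds after multiplication by a power of $x$. Thus $n\in N_z$, and Lemma~\ref{lem:exact} gives (ii).
\end{proof}

\subsection{Computation of the pairing}

\begin{lemma}\label{lem:pairing}
For $z\in\bS$, $m\in N_z$ and $m'\in N_{-z}$, we have
\[
\wh C\big(\pi_z(m),\ov{\pi_{-z}(m')}\big)=\langle\omega_m,\omega_{m'}\rangle.
\]
\end{lemma}

\begin{proof}
By (A4) and \eqref{eq:hatC}, the left-hand side is the value at $\tau=1$ of $\cF_zh(m,m')$. We first make this integral absolutely convergent. Let $\rho$ be a smooth function which is $0$ on $\{|t|\leq R\}$ and $1$ near $\infty$. For a large integer $k$, put
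\[
u=\rho\cdot(m+\eth_tm+\dots+\eth_t^{k-1}m),\qquad \eta=\xi_m+L_z(e^{z\tb}u).
\]
By \eqref{eq:gauge}, $\eta=(e^{z\tb}\eth_t^km,0)$ near $\infty$. By \eqref{eq:lower}, $|\eth_t^km|=O(|t|^{k_0-k})$ with $k_0$ independent of $k$.

Since $D_\tb m'=z\Theta^*m'$ and $|z|=1$, every section $v$ of $H$ satisfies $z\partial_th(v,m')=h(\eth_tv,m')$. Put $G=h(u,m')$. The function
\[
F=h(m,m')+(z\partial_t-1)G=h\big(m+(\eth_t-1)u,\,m'\big)
\]
is integrable for $k$ large, and $(z\partial_t)^lG$ is integrable for $l$ large. As $\cF_z$ turns $z\partial_t$ into multiplication by $\tau$, the distribution $\cF_zG$ is continuous on $\{\tau\neq0\}$, and $\cF_zF=\cF_zh(m,m')+(\tau-1)\cF_zG$. The value we want is therefore
\[
(\cF_zF)(1)=\int e^{z\tb-\bar zt}F\,d\lambda=\langle\eta,\xi_{m'}\rangle,
\qquad\text{where }\xi_{m'}=(e^{-z\tb}m',0).
\]

We have $K_z^*\eta=0$, and $L_{-z}=-zK_z$ because $|z|=1$. For $k$ large, Lemma~\ref{lem:rep}(i), applied to $-z$ and $m'$, thus gives $\langle\eta,\xi_{m'}\rangle=\langle\eta,\omega_{m'}\rangle$. Next, $\langle L_z(e^{z\tb}u),\omega_{m'}\rangle=0$ by integration by parts, since $u$ vanishes near $P'$ and $\omega_{m'}$ decays as in Lemma~\ref{lem:decay}. Hence $\langle\eta,\omega_{m'}\rangle=\langle\xi_m,\omega_{m'}\rangle=\langle\omega_m,\omega_{m'}\rangle$.
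\end{proof}

\subsection{A Liouville lemma and the image of $\Phi_z$}

\begin{lemma}\label{lem:liouville}
Let $f$ be a smooth section of $H$ on $X^*$ with $\Delta f=0$ and $K_zf\in L^2$. Suppose that $|x|^{\eps-1}f$ is $L^2$ near each $p\in P'$ for every $\eps>0$, and that $e^{-3|t|/2}f$ is $L^2$ near $\infty$. Then $f=0$.
\end{lemma}

\begin{proof}
Put $\mu=(1+|z|^2)^{-1/2}$, $u=\mu L_zf$ and $v=\mu K_zf$, so that $Af=\mu(u-zv)$ and $Bf=\mu(\bar zu+v)$. The equations $A^*Af=B^*Bf=0$ and the Cauchy-Schwarz inequality give respectively
\begin{gather*}
\partial_t\partial_\tb|f|^2=|Af|^2+|Bf|^2=|u|^2+|v|^2,\\
|D_tf|+|D_\tb f|=\mu|\bar zu_1+v_1|+\mu|u_2-zv_2|\leq|u|+|v|.
\end{gather*}
Near $p\in P'$, write $x=e^{-s+i\theta}$. Let $y(s)$, $y_1(s)$, $y_2(s)$ be the $L^2(d\theta)$ norms of $f$, $xu$, $xv$ on the circle $|x|=e^{-s}$. Then
\[
(y^2)''=4(y_1^2+y_2^2),\qquad |(y^2)'|\leq2y(y_1+y_2),\qquad \int^\infty y_2^2\,ds<\infty .
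\]

We claim that $y$ is bounded as $s\to\infty$. Suppose not. As $y^2$ is convex, $y$ and $y'$ are positive for large $s$, and then
\[
yy''+y'^2=2(y_1^2+y_2^2),\qquad y'\leq y_1+y_2.
\]
These relations give $y''\geq0$, so $y$ grows at least linearly, and $y_2/y$ is integrable. They also give $y_1^2+y_2^2\geq y'^2-2y'y_2$: this is trivial if $y'\leq y_2$, and otherwise $y_1\geq y'-y_2\geq0$. Hence $yy''\geq y'^2-4y'y_2$, that is,
\[
\big(\log(y'/y)\big)'\geq-4y_2/y.
\]
So $y'/y\geq\eps$ for some $\eps>0$ and all large $s$. This contradicts the hypothesis $\int^\infty e^{-2\eps s}y^2\,ds<\infty$, and the claim follows.

Let $\gamma$ be a smooth function which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $n$, let $\chi_n$ equal $\gamma(s/n)$ near each $p\in P'$, $\gamma(|t|/n)$ near $\infty$, and $1$ elsewhere. Take a weight $w$ with $w-3|t|/2$ bounded. Then $\|(\partial_t\chi_n)e^{-w}f\|\to0$, by the claim near $P'$ and by hypothesis near $\infty$. For real $\chi\in C_c^\infty(X^*)$,
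\[
\|A(\chi f)\|^2=\re\langle Af,A(\chi^2f)\rangle+\|(\partial_t\chi)f\|^2=\|(\partial_t\chi)f\|^2 .
\]
With $\chi=\chi_ne^{-w}$, the first inequality in \eqref{eq:coercive} gives $\|A(\chi f)\|\leq\frac67\|A(\chi f)\|+o(1)$. By the second one, $\chi_ne^{-w}f\to0$ in $L^2$. Hence $f=0$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $z\in\Omega$. If $\omega=(a,b)\in\Harm$ is orthogonal to $\Phi_z(N_z)$, then $\omega=0$.
\end{lemma}

\begin{proof}
We construct $f$ with $K_zf=\omega$ and apply Lemma~\ref{lem:liouville}. The components of $K_z$ are $K'=D_t-\bar z\varphi$ and $K''=\varphi^*-\bar zD_\tb$. They commute by \eqref{eq:hitchin}, and the equation $L_z^*\omega=0$ reads $K'b=K''a$. For $m\in N_z$ and any section $v$, \eqref{eq:gauge} gives
\begin{align}
\partial_\tb\, h(e^{z\tb}m,v)&=h(e^{z\tb}m,K'v),\label{eq:dual1}\\
z\partial_t\, h(e^{z\tb}m,v)&=h(e^{z\tb}(\eth_t-1)m,v)-h(e^{z\tb}m,K''v).\label{eq:dual2}
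\end{align}

\emph{The first component.}
For $m\in N_z$ put $g_m=h(e^{z\tb}m,a)$. By \eqref{eq:norm} and Lemma~\ref{lem:decay}, $g_m\in L^1\cap L^q$ on $\CC$ for some $q\in(1,2)$. Its Cauchy transform
\[
F_m(t)=\int\frac{g_m(\zeta)}{t-\zeta}\,d\lambda(\zeta)
\]
satisfies $\partial_\tb F_m=g_m$ on $\CC$, and lies in $L^2+L^\infty$ by Young's inequality. The hypothesis gives
\[
tF_m-F_{tm}=\int g_m\,d\lambda=\langle\omega_m,\omega\rangle=0,
\]
so $m\mapsto F_m$ is $\CC[t]$-linear. A basis of $N_z$ is a frame of $H$ on $X^*$. Hence there is a unique smooth section $f$ with $F_m=h(e^{z\tb}m,f)$ for all $m\in N_z$. By \eqref{eq:dual1}, $K'f=a$.

\emph{The second component.}
Put $b'=b-K''f$. Then $K'b'=0$, so $G_m=h(e^{z\tb}m,b')$ is holomorphic on $X^*$ by \eqref{eq:dual1}. Let $m$ be divisible by $\prod_{p\in P'}(t-p)$, so that $\eth_tm\in N_z$. By \eqref{eq:dual2},
\[
G_m=h(e^{z\tb}m,b)+z\partial_tF_m-F_{(\eth_t-1)m}.
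\]
Convolve with a radial test function of integral one. Near $\infty$ this leaves the holomorphic function $G_m$ unchanged, and it makes each term on the right bounded. So $G_m$ is bounded near $\infty$, and so is $t^kG_m=G_{t^km}$ for every $k$. Hence $G_m=0$ for all such $m$. Therefore $b'=0$ and $K_zf=\omega$. By \eqref{eq:kahler}, $\Delta f=B^*\omega=0$.

\emph{Growth of $f$.}
The frame dual to a basis of $N_z$ grows at most polynomially at $\infty$. As $|z|<3/2$, the section $e^{-3|t|/2}f$ is $L^2$ near $\infty$.

Near $p\in P'$, the $e_j$ of (A3) are holomorphic combinations of elements of $N_z$. So $F_j=h(e^{z\tb}e_j,f)$ satisfies $\partial_\tb F_j=h(e^{z\tb}e_j,a)$ on a full disc. By \eqref{eq:norm} and H\"older's inequality, the right-hand side is in $L^q$ whenever $1/q>(1-c_j)/2$. By Young's inequality, $F_j$ is locally in $L^r$ whenever $1/r>-c_j/2$. For small $\eps>0$, \eqref{eq:norm} gives
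\[
|x|^{2\eps-1}|f|\leq C_\eps\sum_j|x|^{\eps-1-c_j}|F_j|,
\]
and $|x|^{\eps-1-c_j}$ is locally in $L^{r'}$ whenever $1/r'>(1+c_j-\eps)/2$. We can arrange $1/r+1/r'=1/2$, so $|x|^{2\eps-1}f$ is $L^2$ near $p$.

Lemma~\ref{lem:liouville} now gives $f=0$, hence $\omega=0$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:main}}

\begin{enumerate}
\item
Take $z=1$. If $\pi_1(m)=0$, then $\Phi_1(m)$ is orthogonal to $\Phi_{-1}(N_{-1})$ by Lemma~\ref{lem:pairing}, so it is zero by Lemma~\ref{lem:onto}. Together with Lemma~\ref{lem:rep}(ii), this gives $\ker\Phi_1=\ker\pi_1$. Thus $\Phi_1(N_1)\simeq E_1$ is finite dimensional. Its orthogonal complement is zero by Lemma~\ref{lem:onto}, so $\dim\Harm=\operatorname{rk}\cE$.

\item
Let $z\in\Omega$. By (1) and Lemma~\ref{lem:onto}, $\Phi_z$ is onto. The maps $\Phi_z$ and $\pi_z$ are then surjections onto spaces of the same finite dimension, and $\ker\Phi_z\subset\ker\pi_z$ by Lemma~\ref{lem:rep}(ii). So the kernels agree, and $\Phi_z$ induces an isomorphism $E_z\to\Harm$.

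\item
Near $z_o\in\Omega$, the bundle $\cE$ has a frame of sections $[m]$ with $m\in N$, by Lemma~\ref{lem:free}. For $z$ near $z_o$ we have $m_z\in N_z$ and $[m](z)=\pi_z(m_z)$, by the end of \S\ref{subsec:tame}. For $\omega=(a,b)\in\Harm$,
\[
\langle\Phi_z(m_z),\omega\rangle=\int e^{z\tb}\,h(m_z,a)\,d\lambda .
\]
By \eqref{eq:norm} and Lemma~\ref{lem:decay}, the integrand is dominated by an integrable function, uniformly for $z$ near $z_o$. So the integral is holomorphic in $z$, and the isomorphisms of (2) form an isomorphism $\Phi$ of holomorphic bundles. Formula \eqref{eq:isometry} is Lemma~\ref{lem:pairing}.\qed
\end{enumerate}

\begin{remark}
The simplest case can be computed by hand. Let $P'=\{0\}$ and $\Theta=0$, and let $H$ have a holomorphic frame $e$ with $|e|=|t|^c$, where $-1<c<0$. With $r=|t|$ and the modified Bessel functions $\mathrm K_\nu$, the space $\Harm$ is spanned by
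\[
\omega=r^{-c}\big(\mathrm K_c(2r)\,e,\ (t/r)\,\mathrm K_{c+1}(2r)\,e\big),
\]
which decays at the exponential rate $2$. One finds $\langle\xi_e,\omega\rangle=\frac12\Gamma(c+1)$ for all $z\in\Omega$, and $\|\omega\|^2=\frac14\Gamma(c+1)\Gamma(-c)$. Formula \eqref{eq:isometry} then returns the classical value $\Gamma(c+1)/\Gamma(-c)$ of the Fourier transform of $|t|^{2c}$ at $\tau=1$.
\end{remark}

\end{document}
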